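\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zh}{\widehat{\mathscr{Z}_0}}
\newcommand{\Ss}{\mathscr{S}}
\newcommand{\F}{\mathcal{F}_n}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}

\title{Validity Set IV Estimation without Selection Consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
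\maketitle

\begin{abstract}
Validity set instrumental variable (VSIV) estimation, due to Sun and W\"uthrich, screens pairs of instrument values and estimates a local average treatment effect for each pair that survives. Its normal limit has been established only when the screen is consistent. We remove this requirement. For arbitrary sequences of distributions, we give a necessary and sufficient condition for the selected set to be asymptotically independent of the sample moments. Under this condition, the VSIV estimator has its usual normal limit conditional on the selected set, even if that set remains random. For continuous outcomes and the untrimmed statistic used in practice, the condition holds at every fixed distribution, with no lower bound on the screening threshold. With a randomly scaled threshold, the limit holds uniformly, including under all local violations, and violations are detected at any rate slower than $n^{-1/2}$. No screen that preserves the limit attains the rate $n^{-1/2}$ itself. We also find the exact threshold at which the untrimmed screen becomes consistent.
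\end{abstract}

\section{Introduction}

In the framework of \citet{imbens1994}, an instrument identifies a local average treatment effect (LATE) if it satisfies exclusion, random assignment, and monotonicity. These assumptions restrict the distribution of the data \citep{balke1997,kitagawa2015,mourifie2017,sun2023}. \citet{sw}, henceforth SW, use the restrictions to screen the pairs of values of a discrete instrument, and then estimate a LATE for each remaining pair. They call this validity set IV (VSIV) estimation. Their main result, Theorem 3.1, shows that the VSIV estimator is asymptotically normal and that screening does not change its variance. It assumes \emph{selection consistency}: the screen finds the right set of pairs with probability tending to one.\footnote{SW note that their argument allows the selected set to converge to a larger nonrandom set. Their extension to drifting distributions (Appendix D.6) also assumes selection consistency.} This paper obtains the same normal limit without that assumption.

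The assumption is demanding. In the simulation design of SW in which all pairs are valid, the recommended screen keeps the six pairs with probabilities between $0.003$ and $0.821$ at the sample size of their application. It can also fail when the violations are local, as SW discuss in their Remark 4.2. Once the selected set is random, the relevant object is the law of the reported estimates given what was selected. SW (Appendix D.7) point out that such conditional laws can differ from the unconditional ones, and regard them as intractable for tests of IV validity.

We establish three results. First, we characterize when the selected set is asymptotically independent of the sample moments (Theorem \ref{thm:main}). This happens if and only if no retained pair has a restriction that involves a nonvanishing share of the population and lies within a bounded number of standard errors of rejection. In that case, the conditional law of the VSIV estimator is the normal law found by SW. The result permits any trimming of the standard errors, including none, and any selection probability that is bounded away from zero. For continuous outcomes and the untrimmed screen, it applies to every fixed distribution and every nonrandom threshold sequence of order $o(\sqrt n)$.

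Second, we ask whether the conditional limit can hold uniformly over distributions. It cannot for any nonrandom threshold sequence (Proposition \ref{prop:fail}). It does if a diverging threshold is multiplied by one random draw (Corollary \ref{cor:uniform}). This screen can remove violations of order $t_n/\sqrt n$ for arbitrarily slow $t_n\to\infty$, and we show that no screen with the conditional limit can do so for bounded $t_n$.

Third, we determine when the untrimmed screen is consistent (Theorem \ref{thm:threshold}). SW prove consistency for every diverging threshold of order $o(\sqrt n)$ when the trimming constant is fixed. They implement the method with the constant $10^{-100}$, which amounts to no trimming. The screening statistic of a valid pair then grows like $\kappa\sqrt{\log n}$, for an explicit constant $\kappa$. At this critical level, the selected set can remain random in the limit, and the first result still applies.

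The closest work on inference after a specification test is \citet{dcdh}. They use the Gaussian correlation inequality to show that conventional inference is conservative after passing a symmetric test of a true null, and they note that tests of the LATE inequalities fall outside their setting. Other approaches change the estimator or the confidence set \citep{lee2016,guo2023,sarfati2026}, or add randomness to the selection step \citep{tian2018,cavaliere2025}. Corollary \ref{cor:uniform} borrows the latter idea. Theorem \ref{thm:main} concerns the unmodified statistic and estimator, and gives exact asymptotic coverage conditional on both the pairs kept and the pairs dropped. It belongs to the tradition of asymptotic independence between sums and maxima \citep[e.g.,][]{hsing1995}, but needs no limit law for the maximum. The link between the stability of a monotone event and its correlation with linear statistics is familiar from \citet{bks1999}. The nonuniformity in Proposition \ref{prop:fail} is of the kind described by \citet{leeb2005}.

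\paragraph{Notation:} We write $Q(f)=\int f\,\mathrm{d}Q$ and $a\vee b=\max(a,b)$. The bounded Lipschitz distance between laws is $d_{BL}$. The Kullback--Leibler divergence of Bernoulli$(x)$ from Bernoulli$(\theta)$ is $\KL(x,\theta)$. We set $0/0=0$, $a/0=\pm\infty$ according to the sign of $a\ne0$, and $\sup\varnothing=-\infty$.

\section{Pairwise Valid Instruments and VSIV Estimation}

\subsection{Target Parameters}

We observe an outcome $Y\in\R$, a treatment $D\in\{0,1\}$, and an instrument $Z\in\{z_1,\ldots,z_K\}$, with $K$ fixed. Let $\pi_k=\PP(Z=z_k)$, and let $P_k$ be the law of $(D,Y)$ given $Z=z_k$. We identify the ordered pair $(z_k,z_{k'})$ with $g=(k,k')$. Following SW, $g$ is \emph{valid} if the potential outcomes agree at $z_k$ and $z_{k'}$, if $Z$ is independent of these potential outcomes together with $(D_{z_k},D_{z_{k'}})$, and if $D_{z_{k'}}\ge D_{z_k}$ a.s. Define
\[
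\Delta_g=P_{k'}(D)-P_k(D),\qquad \beta_g=\{P_{k'}(Y)-P_k(Y)\}/\Delta_g .
\]
If $g$ is valid and $\Delta_g\neq0$, then $\beta_g$ is the LATE for the compliers of that pair (SW, Lemma 2.1).

Let $\mathcal H$ consist of the functions $h=(-1)^d1_{\{d\}\times I}$, where $d\in\{0,1\}$ and $I$ is empty or a closed interval with rational endpoints.\footnote{Allowing all closed intervals gives the same restrictions and the same statistic.} Valid pairs satisfy
\begin{equation}\label{eq:restr}
\phi(h,g)=P_{k'}(h)-P_k(h)\le0\quad\text{for all }h\in\mathcal H .
\end{equation}

\subsection{The Screen and the Estimator}

Let $n_k$ be the number of observations with $Z_i=z_k$, and let $\widehat P_k$ be their empirical law. With $p_k=P_k(|h|)$, define
\[
s^2(h,g)=p_k(1-p_k)/n_k+p_{k'}(1-p_{k'})/n_{k'} .
\]
Replacing $P_k$ by $\widehat P_k$ gives $\widehat\phi$ and $\widehat s$. For a trimming constant $\xi_n\ge0$, put $\zeta_n=\xi_n/\sqrt{T_n}$, where $T_n=n\prod_k(n_k/n)$. The screen in Section 4 of SW can be written as
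\begin{equation}\label{eq:screen}
S_n(g)=\sup_{h\in\mathcal H}\frac{\widehat\phi(h,g)}{\zeta_n\vee\widehat s(h,g)},\qquad \Zh=\{g:S_n(g)\le\tau_n^g\}.
\end{equation}
A nonzero $\widehat s$ is at least $1/(2n)$. The choice $\xi_n=10^{-100}$ in the simulations and the application of SW therefore selects the same pairs as $\xi_n=0$.

Let $\widetilde\beta_g$ be the sample analog of $\beta_g$. The VSIV estimator $\widehat\beta$ has entries $1\{g\in\Zh\}\widetilde\beta_g$. For a set $\Ss$ of pairs, let $\beta^{\Ss}$ have entries $\beta_g$ for $g\in\Ss$ and zero otherwise. Let $\Sigma^{\Ss}$ be the covariance matrix of the vector with entries
\[
\frac1{\Delta_g}\left(\frac{1\{Z=z_{k'}\}}{\pi_{k'}}-\frac{1\{Z=z_k\}}{\pi_k}\right)\big(Y-\beta_gD-E[Y-\beta_gD\mid Z]\big)
\]
for $g\in\Ss$ and zero otherwise. Theorem 3.1 of SW takes $\Ss$ to be the set of valid pairs. For a fixed distribution with nonzero first stages, it states that
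\begin{equation}\label{eq:sw}
\PP(\Zh=\Ss)\to1\quad\Longrightarrow\quad\sqrt n(\widehat\beta-\beta^{\Ss})\overset{d}\to N(0,\Sigma^{\Ss}).
\end{equation}

\section{VSIV Estimation with a Random Selected Set}

\subsection{Overview}

Without selection consistency, the conclusion of \eqref{eq:sw} cannot hold unconditionally in general, because the estimate for a dropped pair is set to zero. We show that it holds conditionally on $\Zh$.

The argument separates two scales. Up to a small error, the estimator depends only on how many observations fall into each of a few large cells. Redrawing these counts replaces $O_p(\sqrt n)$ observations. This moves the $t$-statistic of an interval with probability $q$ by roughly $\sqrt q$, which rarely overturns a decision based on short intervals. Hence we can redraw the estimator while leaving the selected set intact, unless a long interval is close to rejection.

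\subsection{Conditional Asymptotic Normality}

The distribution of the data may change with $n$. We suppress this in the notation.

\begin{assumption}\label{ass:data}
For each $n$, the observations are i.i.d. The probabilities $\pi_k$ are bounded away from zero, and $Y^2$ is uniformly integrable along the sequence of distributions.
\end{assumption}

Let $\F$ be generated by $Z_1,\ldots,Z_n$ and, if one is used, a random variable $U$ that is independent of the data.

\begin{assumption}\label{ass:tuning}
The constants $\xi_n\in[0,1]$ are nonrandom. The thresholds $\tau_n^g>0$ are $\F$-measurable and satisfy $\tau_n^g=o_p(\sqrt n)$.
\end{assumption}

The thresholds need not diverge, and $\xi_n$ may be zero. Thresholds that depend on outcomes or treatments are considered in Corollary \ref{cor:uniform}.

\begin{definition}\label{def:indep}
Given finitely many $\F$-measurable $h_{1n},\ldots,h_{rn}\in\mathcal H$, let $G_n$ collect $\sqrt{n_k}(\widehat P_k-P_k)(f)$ for all $k$ and all $f\in\{Y,D,h_{1n},\ldots,h_{rn}\}$. The screen is \textbf{asymptotically independent of the sample moments} if
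\[
\mathrm{Cov}\big(F(G_n),1\{\Zh=\Ss\}\mid\F\big)\overset{p}\to0
\]
for every such sequence $G_n$, every bounded Lipschitz function $F$, and every set $\Ss$.
\end{definition}

We measure the violations in units of standard errors by
\[
V_n^\eps(g)=\sup\left\{\frac{\phi(h,g)}{\zeta_n\vee s(h,g)}:h\in\mathcal H,\ ns^2(h,g)\ge\eps\right\},\qquad V_n(g)=V_n^0(g).
\]
Thus $V_n(g)=0$ exactly when \eqref{eq:restr} holds. For $\eps>0$, $V_n^\eps(g)$ ignores intervals of vanishing probability.

\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{ass:data} and \ref{ass:tuning} hold.
\begin{enumerate}[label=(\roman*)]
\item The screen is asymptotically independent of the sample moments if and only if
\begin{equation}\label{eq:C}
\PP\big(g\in\Zh,\ \tau_n^g-V_n^\eps(g)\le B\big)\to0\quad\text{for all }g,\ \eps>0,\text{ and }B>0 .
\end{equation}
\item Suppose that \eqref{eq:C} holds. Let $\Ss$ be any set of pairs with $\liminf_n\PP(\Zh=\Ss)>0$ and $\liminf_n|\Delta_g|>0$ for $g\in\Ss$. Then
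\begin{equation}\label{eq:limit}
d_{BL}\Big(\mathrm{Law}\big(\sqrt n(\widehat\beta-\beta^{\Ss})\mid\Zh=\Ss\big),\ N(0,\Sigma^{\Ss})\Big)\to0 .
\end{equation}
\end{enumerate}
\end{theorem}

A consistent screen satisfies Definition \ref{def:indep} trivially. Selection consistency therefore implies \eqref{eq:C}, and \eqref{eq:limit} then reduces to \eqref{eq:sw}. Theorem \ref{thm:threshold}(ii) shows that \eqref{eq:C} is strictly weaker, even for a fixed distribution with a valid instrument.

The entry of $\beta^{\Ss}$ for a valid pair in $\Ss$ is its LATE, whatever the status of the other pairs. For an invalid pair that passes the screen, the entry is only a Wald ratio. SW (Appendix B) show that the LATE of such a pair is in general not identified.

Since \eqref{eq:limit} describes the whole law, it justifies one-sided and two-sided intervals, Wald tests, and simultaneous bands. It also covers averages of LATEs whose weights depend on the selected set. For tests in the style of \citet{anderson1949}, the first-stage condition can be dropped.

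\begin{corollary}\label{cor:ar}
Suppose that Assumptions \ref{ass:data} and \ref{ass:tuning} and condition \eqref{eq:C} hold. Let $b_n$ satisfy $P_{k'}(Y-b_nD)=P_k(Y-b_nD)$, and let
\[
\{\mathrm{Var}_{P_k}(Y-b_nD)+\mathrm{Var}_{P_{k'}}(Y-b_nD)\}/(1+b_n^2)
\]
be bounded away from zero. Condition on any event determined by $\Zh$ whose probability is bounded away from zero. Then the unpooled two-sample $t$-statistic for $Y-b_nD$ converges in law to $N(0,1)$.
\end{corollary}

The next result gives primitive conditions for \eqref{eq:C}.

\begin{proposition}\label{prop:primitive}
Under Assumptions \ref{ass:data} and \ref{ass:tuning}, each of the following implies \eqref{eq:C}:
\begin{enumerate}[label=(\roman*)]
\item $|V_n(g)-\tau_n^g|\overset{p}\to\infty$ for every $g$.
\item The distribution is fixed, and $\tau_n^g\overset{p}\to\infty$ for every $g$.
\item The distribution is fixed, $Y$ has no atoms, and $\xi_n\to0$.
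\end{enumerate}
Moreover, if $V_n(g)-\tau_n^g\overset{p}\to\infty$, then $\PP(g\in\Zh)\to0$.
\end{proposition}

Case (ii) uses the rate conditions of SW and allows any trimming. Case (iii) covers untrimmed thresholds that are calibrated by simulation to a given retention rate, as in a pretest of fixed level.

\begin{remark}[Short Intervals]
The last statement shows what is gained by not trimming. Suppose that a restriction is violated on an interval with probability $\lambda/n$ at one instrument value and zero at the other. With $\xi_n=0$, $V_n(g)$ is at least of order $\sqrt\lambda$. Thresholds of order $\sqrt{\log n}$ then remove such violations once $\lambda$ is a large multiple of $\log n$. With fixed $\xi_n>0$, $V_n(g)$ diverges only for violations larger than $n^{-1/2}$.
\end{remark}

\begin{remark}[Ordered Treatments]
The proof of Theorem \ref{thm:main} uses only that $D$ has finite support and that each $h$ is a signed indicator of an interval in the lexicographic order on $(D,Y)$. It therefore also applies to the screen $\widehat{\mathscr Z_1}$ for ordered treatments in Appendix D.4 of SW.
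\end{remark}

\subsection{Local Violations and Uniformity}

Proposition \ref{prop:primitive}(i) leaves out only those distributions whose violation is within a bounded number of standard errors of the threshold. Scaling the threshold at random closes this gap.

\begin{corollary}\label{cor:uniform}
Let Assumption \ref{ass:data} hold, and let $\xi_n\in[0,1]$ be nonrandom. Let $U>0$ have a continuous distribution and be independent of the data. Use the thresholds $U\widehat t_n^{\,g}$, where $\widehat t_n^{\,g}$ is any statistic such that $\widehat t_n^{\,g}/t_n^g\overset{p}\to1$ for nonrandom $t_n^g\to\infty$ with $t_n^g=o(\sqrt n)$. Then the screen is asymptotically independent of the sample moments, and the conclusions of Theorem \ref{thm:main}(ii) and Corollary \ref{cor:ar} hold.
\end{corollary}

No restriction is placed on the violations. Because the sequence of distributions is arbitrary, the result is uniform over any class on which the stated lower bounds and the integrability condition hold uniformly. The tuning rule of SW has the form $c\,\widehat t_n^{\,g}$, with $t_n^g$ of order $n^{1/5}$ when the first stages are bounded away from zero. So it suffices to draw their constant $c$ from an interval. Conditioning on $U$ shows that the approximation also holds for nonrandom $c$, outside a set of values whose Lebesgue measure tends to zero. This set may depend on $n$ and on the distribution.

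Take $\xi_n$ fixed and positive, and let $t_n^g$ diverge as slowly as desired. A pair satisfying \eqref{eq:restr} has $S_n(g)=O_p(1)$ and is kept with probability tending to one. By Proposition \ref{prop:primitive}, a pair with $\sqrt n\sup_h\phi(h,g)/t_n^g\to\infty$ is removed. We now show that neither the randomization nor the divergence can be omitted.

Let $K=2$, $\pi_1=\pi_2=1/2$, and $g=(1,2)$. Define a distribution $P^\delta$ by the following conditional probabilities:
\[
\begin{array}{c|ccc}
(D,Y)&(1,1)&(1,0)&(0,0)\\\hline
Z=z_1&\frac14+\delta&0&\frac34-\delta\\[2pt]
Z=z_2&\frac14-\delta&\frac23(\frac34+\delta)&\frac13(\frac34+\delta)
\end{array}
\]
The distribution $P^0$ arises from a valid instrument when $Y=1$ for always-takers and $Y=0$ for everyone else. For small $\delta>0$, the restrictions \eqref{eq:restr} are violated by $2\delta$.

\begin{proposition}\label{prop:fail}
In (i) and (ii), let $\xi_n\in[0,1]$ and $0<\tau_n^g=o(\sqrt n)$ be nonrandom.
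\begin{enumerate}[label=(\roman*)]
\item There are $\delta_n\to0$ such that, under $P^{\delta_n}$, $\PP(g\in\Zh)\to1/2$ and the law of $\sqrt n(\widetilde\beta_g-\beta_g)$ given $g\in\Zh$ converges to that of $|N(0,3)|$.
\item If $\tau_n^g$ and $\xi_n$ have finite limits, then under $P^0$ this conditional law converges to a truncated normal law.
\item Consider any rule, randomized or not, whose decision to keep $g$ is asymptotically independent of $\sqrt n\,\widetilde\beta_g$ under $P^0$. For every fixed $t$, its probabilities of keeping $g$ under $P^{t/\sqrt n}$ and under $P^0$ differ by $o(1)$.
\end{enumerate}
\end{proposition}

\section{The Threshold for Selection Consistency}

Here the distribution is fixed, $Y$ has no atoms, and $\xi_n=0$. Consider a pair $g=(k,k')$ that satisfies \eqref{eq:restr} and has $\Delta_g\ne0$. Put $(i,j)=(k,k')$ for $d=1$ and $(i,j)=(k',k)$ for $d=0$. Then \eqref{eq:restr} says that, on $\{d\}\times\R$, $P_i$ has a density $\rho_d(y)\le1$ with respect to $P_j$. Let $\bar\rho_d$ be its essential supremum, and define
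\[
w_d=\frac{\pi_i}{\pi_i+\pi_j},\qquad \theta_d=\frac{w_d\bar\rho_d}{w_d\bar\rho_d+1-w_d},\qquad \chi_w(x)=\frac{x-w}{\sqrt{x(1-w)^2+(1-x)w^2}} .
\]
The critical constant $\kappa\ge0$ is given by
\begin{equation}\label{eq:kappa}
\kappa^2=\max_{d\in\{0,1\}}\ \sup_{w_d<x\le1}\frac{\chi_{w_d}^2(x)}{\KL(x,\theta_d)},
\end{equation}
where the supremum is zero if $\theta_d=0$. It is finite by Pinsker's inequality, since $\theta_d\le w_d$.

\begin{theorem}\label{thm:threshold}
In this setting, the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item $S_n(g)/\sqrt{\log n}\overset{p}\to\kappa$. Hence, if $\tau_n^g/\sqrt{\log n}\overset{p}\to\lambda$, the probability of keeping $g$ tends to one for $\lambda>\kappa$ and to zero for $\lambda<\kappa$.
\item Suppose that $\rho_0$ and $\rho_1$ are bounded away from zero. There are $c_0>0$ and $\F$-measurable thresholds with $\tau_n^g/\sqrt{\log n}\overset{p}\to\kappa$ such that $1/2\le\PP(g\in\Zh\mid\F)\le1-c_0$ with probability tending to one.
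\end{enumerate}
\end{theorem}

Part (i) shows that Proposition 4.1 of SW, which allows thresholds to diverge arbitrarily slowly, does not extend to $\xi_n=0$. It is a law of the type proved by \citet{erdos1970} and, for standardized increments of a random walk, by \citet{shao1995}. \citet{armstrong2016} study related multiscale statistics for conditional moment inequalities. Taking $x=1$ in \eqref{eq:kappa} gives $\kappa^2\ge1/\log(1/\theta_d)$. This is the contribution of the longest run of consecutive outcomes that share the instrument value $z_i$.

In part (ii), selection consistency fails and \eqref{eq:sw} gives no information. Theorem \ref{thm:main} applies by Proposition \ref{prop:primitive}(iii).

\section{Comparison with Simulation Evidence}

This section is a heuristic check, and no result depends on it. Consider the valid pair $(1,2)$ in DGP (0) of SW with $n=1230$. Their design gives $\theta_0=0.743$, so that $\kappa\sqrt{\log n}\ge4.8$. Their threshold is approximately $5.37c$, which is $3.2$ at the recommended value $c=0.6$. A threshold of order $n^{1/5}$ eventually exceeds the critical level, but it has not done so at this sample size.

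About $540$ untreated observations belong to this pair, and $n_2\approx580$. A run of $\ell$ consecutive untreated outcomes with $Z=2$ has the squared $t$-statistic $\ell/(1-\ell/n_2)$. Let $\ell$ be the shortest run that exceeds the threshold. The Poisson approximation to the probability that no such run occurs is $\exp\{-540(1-\theta_0)\theta_0^\ell\}$.

\begin{table}[h]
\centering
\caption{Probability of Keeping the Valid Pair $(1,2)$}\label{tab:runs}
\begin{tabular}{lccccc}
\toprule
$c$&0.6&0.7&0.8&0.9&1.0\\
\midrule
Shortest rejecting run $\ell$&11&14&18&23&28\\
Run approximation&0.005&0.12&0.52&0.86&0.97\\
Simulated by SW (their Table 5.1)&0.003&0.138&0.542&0.865&0.968\\
\bottomrule
\end{tabular}
\end{table}

The close agreement in Table \ref{tab:runs} suggests that short intervals account for the randomness of the screen in this design. This is the situation that Theorem \ref{thm:main} describes.

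\section{Conclusion}

The normal approximation for VSIV estimation does not need a consistent screen. It holds conditional on the selected set as long as no restriction on a long interval is close to rejection, and a randomly scaled threshold ensures this for every sequence of distributions. Our results keep the number of instrument values fixed and condition on selected sets whose probability does not vanish. We have not treated many instrument values, rare selected sets, or covariates.

\appendix
\section{Proofs of Main Results}

\subsection{Stability of the Screen}

In this subsection, $n_1,\ldots,n_K$ and $\tau=\tau_n^g$ are nonrandom, $\min_kn_k/n$ is bounded away from zero, and $\tau=o(\sqrt n)$. In particular, $\zeta_n$, $s$, and $\widehat s$ are $O(n^{-1/2})$ uniformly in $h$. We fix the pair $g$ and drop it from the notation.

Order $\mathcal X=\{0,1\}\times\R$ lexicographically. An \emph{arc} is an interval of $\mathcal X$ or the complement of one. Each $h$ corresponds to an arc $A$ and an ordering $(i,j)$ of $\{k,k'\}$ with $\phi=p_i-p_j$, where $p_i=P_i(A)$. Put $m=(P_k+P_{k'})/2$. Direct calculation gives
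\begin{align}
ns^2&\ge p_i(1-p_i)+p_j(1-p_j)=2m(A)\{1-m(A)\}-\phi^2/2\ge|\phi|(1-|\phi|),\label{eq:var}\\
|\widehat s-s|&\le|\widehat s^2-s^2|/s\le\big(|\widehat p_i-p_i|/n_i+|\widehat p_j-p_j|/n_j\big)/s\qquad(s>0).\label{eq:shat}
\end{align}
The pair is dropped if and only if some $h$ \emph{rejects}, meaning that $(\widehat p_i,\widehat p_j)$ lies in
\[
\mathcal R_{ij}=\Big\{(x,y)\in[0,1]^2:x-y>\tau\Big(\zeta_n\vee\sqrt{x(1-x)/n_i+y(1-y)/n_j}\Big)\Big\}.
\]
This region is \emph{monotone}: a point stays in it when $x$ increases or $y$ decreases. This is clear for the inequality $x-y>\tau\zeta_n$. It holds for the other inequality because $x-y-\tau\{x(1-x)/n_i+y(1-y)/n_j\}^{1/2}$ is convex and is nonpositive on the diagonal. We extend $\mathcal R_{ij}$ to $[0,\infty)^2$ by truncating both coordinates at one, which preserves monotonicity.

Let $Q_k:(0,1)\to\mathcal X$ be a nondecreasing map, defined almost everywhere, that sends Lebesgue measure to $P_k$. Let $\Pi_1,\ldots,\Pi_K$ be independent unit-rate Poisson processes of points $(u,t)\in(0,1)\times(0,\infty)$. For $M>0$, define
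\[
n_k^\pm=n_k\pm M\sqrt{n_k},\qquad N_k^\pm(A)=\#\{(u,t)\in\Pi_k:Q_k(u)\in A,\ t\le n_k^\pm\}.
\]
A sample with group sizes $n_1,\ldots,n_K$ is \emph{sandwiched} if $N_k^-\le n_k\widehat P_k\le N_k^+$ as measures for every $k$.

\begin{lemma}\label{lem:stable}
Suppose that $\sup_h\phi(h)\to0$ and that $\tau-V_n^\eps\to\infty$ for every $\eps>0$. For every fixed $M$, with probability tending to one, all sandwiched samples lead to the same decision on $g$.
\end{lemma}

\begin{proof}
Replacing $(A,i,j)$ by $(A^c,j,i)$ changes none of $\phi$, $s$, $\widehat\phi$, and $\widehat s$. We may therefore assume $m(A)\le1/2$ for all arcs in the screen. Fix a large integer $J$.

\smallskip\noindent\textbf{Step (i): long arcs do not reject.} Doob's inequality for the Poisson counts, as processes in $u$, gives $\sup_A|N_i^\pm(A)/n_i-P_i(A)|=O_p(n^{-1/2})$ over all arcs. Hence $\widehat p_i-p_i=O_p(n^{-1/2})$ uniformly over arcs and sandwiched samples.

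Suppose that an arc with $m(A)>2^{-J}$ rejects in such a sample. Then $\widehat\phi>0$, so $-O_p(n^{-1/2})\le\phi\le o(1)$. Outside an event of vanishing probability, \eqref{eq:var} gives $ns^2\ge\eps:=2^{-J-1}$. Thus $\phi\le V_n^\eps(\zeta_n\vee s)$, and $|\widehat s-s|=O_p(1/n)$ by \eqref{eq:shat}. It follows that
\[
\sqrt n\{\widehat\phi-\tau(\zeta_n\vee\widehat s)\}\le-(\tau-V_n^\eps)\sqrt\eps+O_p(1)+O_p(\tau/\sqrt n).
\]
The right side tends to $-\infty$ in probability, uniformly over arcs and samples. So, with probability tending to one, no long arc rejects in any sandwiched sample.

\smallskip\noindent\textbf{Step (ii): grouping the short arcs.} Let $\Psi$ be the distribution function of $m$. Give a Poisson point with $Q_k(u)=x$ an independent position that is uniform on $[\Psi(x-),\Psi(x)]$, and do the same for $k'$. Regard the positions as points on the circle $\R/\mathbb Z$. They are uniform under $m$, so their densities under $P_k$ and $P_{k'}$ are at most two. Up to a null set, an arc $A$ corresponds to a circular arc of length $m(A)$.

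Let $R=\lfloor\log_2n\rfloor$. Assign $A$ to scale $r\in\{J,\ldots,R-1\}$ if $2^{-r-1}<m(A)\le2^{-r}$, and to scale $R$ if $m(A)\le2^{-R}$. Fix a scale $r$ and an ordering $(i,j)$, and write $q=2^{-r}\ge1/n$. Assign each arc of this scale and ordering to one of the $1/q$ circular blocks $[\ell q,(\ell+2)q)$ that contains it.

Let $E_\ell^+$ be the event that $(N_i^+(A)/n_i,N_j^-(A)/n_j)\in\mathcal R_{ij}$ for some arc assigned to block $\ell$. Define $E_\ell^-$ by exchanging the two signs, and put $E^\pm=\bigcup_\ell E_\ell^\pm$. By monotonicity, $E_\ell^-\subseteq E_\ell^+$. Also, on $E^-$ every sandwiched sample drops $g$, while off $E^+$ none of these arcs rejects in any sandwiched sample.

\smallskip\noindent\textbf{Step (iii): one block.} The probabilities $e_\ell^\pm=\PP(E_\ell^\pm)$ belong to the same set of point configurations in the block, under two Poisson laws. For group $i$, the expected number of points is $\lambda\le8n_iq$ under either law. Passing from $-$ to $+$ multiplies its intensity by $1+\eta$, where $|\eta|\le4M/\sqrt{n_i}$ for large $n$. The same statements hold for group $j$.

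Put $a=q^{-1/3}\le n^{1/3}$, so that $a|\eta|\le1$ for large $n$. The $a$th moment of the likelihood ratio for one group is
\[
\exp\big[\lambda\{(1+\eta)^a-1-a\eta\}\big]\le\exp(\lambda a^2\eta^2)\le\exp(128M^2a^2q).
\]
By H\"older's inequality,
\[
e_\ell^+\le(e_\ell^-)^{1-1/a}\exp(256M^2aq)\le(e_\ell^-\vee q^2)\exp\{256M^2q^{2/3}+2q^{1/3}\log(1/q)\}.
\]
The last exponential is at most $1+q^{1/4}$ once $J$ exceeds a constant that depends only on $M$. Therefore,
\begin{equation}\label{eq:block}
\PP(E_\ell^+\setminus E_\ell^-)=e_\ell^+-e_\ell^-\le q^{1/4}e_\ell^-+2q^2 .
\end{equation}

\smallskip\noindent\textbf{Step (iv): all blocks and scales.} Let $\Lambda=\sum_\ell e_\ell^-$. If $\Lambda\le q^{-1/8}$, then summing \eqref{eq:block} gives $\PP(E^+\setminus E^-)\le3q^{1/8}$. Suppose instead that $\Lambda>q^{-1/8}$. Blocks whose indices have the same parity are disjoint, so their events are independent. One parity carries at least half of $\Lambda$. Hence
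\[
\PP(E^+\setminus E^-)\le1-\PP(E^-)\le e^{-\Lambda/2}\le2q^{1/8}.
\]
If two sandwiched samples disagree and no long arc rejects, then $E^+\setminus E^-$ occurs for some scale and ordering. All disagreement is thus confined to an event of probability at most $o(1)+6\sum_{r\ge J}2^{-r/8}$. Letting $J\to\infty$ completes the proof.
\end{proof}

\subsection{Proofs for Section 3}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Sufficiency in (i).} By \eqref{eq:C}, there are $\eps_n\downarrow0$ with $\PP(g\in\Zh,\ \tau_n^g-V_n^{\eps_n}(g)\le1/\eps_n)\to0$ for every $g$. By Markov's inequality, there are then $\eta_n\downarrow0$ and events in $\F$ of probability tending to one on which the following hold: $\min_kn_k/n$ is bounded away from zero, $\tau_n^g\le\eta_n\sqrt n$, and, for each $g$,
\begin{equation}\label{eq:alt}
\PP(g\in\Zh\mid\F)\le\eta_n\quad\text{or}\quad\tau_n^g-V_n^{\eps_n}(g)>1/\eps_n .
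\end{equation}
It suffices to show that the conditional covariance tends to zero along every sequence of realizations in these events. We therefore treat the group sizes, the thresholds, and $h_{1n},\ldots,h_{rn}$ as nonrandom.

Fix $L$, and cut each $\Pi_k$ into $L$ vertical strips of equal width. For each $k$, let $(C_{k\ell})_{\ell\le L}$ and $(C'_{k\ell})_{\ell\le L}$ be multinomial with $n_k$ trials and equal cell probabilities. Take all these vectors to be independent of each other and of the Poisson processes. Form one sample by applying $Q_k$ to the $C_{k\ell}$ lowest points of each strip. Form a second sample in the same way from $C'_{k\ell}$. When the points of a strip are ordered by height, their horizontal coordinates are i.i.d.\ uniform. So the empirical laws of each sample have the correct distribution. Denote the selected sets by $\Zh$ and $\Zh{}'$. By construction, $\Zh{}'$ is independent of $C=(C_{k\ell})$.

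The number of points of a strip below height $n_k^\pm$ is Poisson with mean $n_k^\pm/L$. For large $n$, its difference from $C_{k\ell}$ has mean $\pm M\sqrt{n_k}/L$ and variance at most $3n_k/L$. By Chebyshev's inequality, both samples are sandwiched with probability at least $1-12KL^2/M^2$.

Fix $g$, and pass to any subsequence along which the probability of keeping $g$ converges. If the limit is zero, both samples drop $g$ with probability tending to one. If it is positive, the second alternative in \eqref{eq:alt} holds eventually. In addition, $\sup_h\phi(h,g)\to0$, because a violation bounded away from zero is detected with probability tending to one. Lemma \ref{lem:stable} then applies. Since $M$ is arbitrary,
\begin{equation}\label{eq:same}
\PP(\Zh\ne\Zh{}')\to0\quad\text{for every fixed }L .
\end{equation}

Compute $G_n$ from the first sample. Define $\bar G_n$ by replacing each function $f\circ Q_k$ by its averages over the strips. Then $\bar G_n$ is a function of $C$. After truncation at $\pm b$, with $b\ge1$, each $f\circ Q_k$ has total variation at most $6b$. Hence the $L^2$ distance of $f\circ Q_k$ from its strip averages is at most
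\[
6b/\sqrt L+P_k(Y^21\{|Y|>b\})^{1/2}.
\]
This distance bounds the $L^2$ norm of the corresponding entry of $G_n-\bar G_n$. By Assumption \ref{ass:data}, $\sup_nE|G_n-\bar G_n|\to0$ as $L\to\infty$. Since $\bar G_n$ and $\Zh{}'$ are independent,
\[
\big|\mathrm{Cov}(F(G_n),1\{\Zh=\Ss\})\big|\le\mathrm{Lip}(F)\,E|G_n-\bar G_n|+2\|F\|_\infty\PP(\Zh\ne\Zh{}').
\]
Let $n\to\infty$, using \eqref{eq:same}, and then let $L\to\infty$.

\smallskip\noindent\textbf{Necessity in (i).} Fix $g$, $\eps$, and $B$, and pass to a subsequence along which the $\pi_k$ converge. The event $\Gamma_n=\{\tau_n^g-V_n^\eps(g)\le B\}$ belongs to $\F$. On $\Gamma_n$, let $h_n$ be the first element of the countable class $\mathcal H$ with $ns^2\ge\eps$ and $\phi\ge(\tau_n^g-B-1)(\zeta_n\vee s)$. Elsewhere, let $h_n=0$. Put $W_n=\sqrt n(\widehat\phi-\phi)(h_n,g)$. Up to $o_p(1)$, this is a fixed linear function of $G_n$. On $\Gamma_n\cap\{g\in\Zh\}$, \eqref{eq:shat} gives
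\[
W_n\le(B+1)\sqrt n(\zeta_n\vee s)+\sqrt n\,\tau_n^g|\widehat s-s|\le B'+o_p(1)
\]
for a constant $B'$. Let $F(w)=\min\{1,(w-B'-1)\vee0\}$. Then $1_{\Gamma_n}E[F(W_n)1\{g\in\Zh\}\mid\F]\overset{p}\to0$.

On $\Gamma_n$, the conditional variance of $W_n$ is at least $\eps$. By the Berry--Esseen theorem, $E[F(W_n)\mid\F]$ is bounded away from zero there, outside an event of vanishing probability. Summing the covariances in Definition \ref{def:indep} over the sets that contain $g$ now gives $1_{\Gamma_n}\PP(g\in\Zh\mid\F)\overset{p}\to0$. This is \eqref{eq:C}.

\smallskip\noindent\textbf{Proof of (ii).} Pass to any subsequence along which the $\pi_k$ and the first two moments of $(Y,D)$ under each $P_k$ converge. Take $r=0$ in Definition \ref{def:indep}. Given $\F$, the Lindeberg theorem shows that $G_n$ has a centered normal limit with a nonrandom covariance matrix. By part (i), $G_n$ has the same limit given $\Zh=\Ss$. For $g\in\Ss$,
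\[
\sqrt n(\widetilde\beta_g-\beta_g)=\Delta_g^{-1}\sqrt n\,\{(\widehat P_{k'}-P_{k'})-(\widehat P_k-P_k)\}(Y-\beta_gD)+o_p(1).
\]
The remainder and $n_k/n-\pi_k$ stay $o_p(1)$ after conditioning on an event whose probability is bounded away from zero. This gives \eqref{eq:limit}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ar}]
Pass to a further subsequence along which $(1,-b_n)/\sqrt{1+b_n^2}$ converges. Uniform integrability makes the sample covariance matrices of $(Y,D)$ consistent. Up to $o_p(1)$, the $t$-statistic is therefore a fixed linear function of $G_n$ with limiting variance one. Apply Theorem \ref{thm:main}(i) and sum over the finitely many sets in the conditioning event.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:primitive}]
We start with the last statement. As above, we may condition on $\F$ and pass to subsequences. Choose $h_n$ with $\phi>0$ and $\phi\ge(\tau+v_n)(\zeta_n\vee s)$, where $v_n\to\infty$. If $\phi>1/2$, then $h_n$ rejects with probability tending to one, because $\tau(\zeta_n\vee\widehat s)=o(1)$. If $\phi\le1/2$, then \eqref{eq:var} gives $ns^2\ge\phi/2\ge\tau s/2$, so that $s>0$ and $\tau/n\le2s$. By Chebyshev's inequality, $\widehat p_i-p_i$ and $\widehat p_j-p_j$ are $O_p(s)$. By \eqref{eq:shat}, $\tau|\widehat s-s|=O_p(\tau/n)=O_p(s)$. Hence $\widehat\phi-\tau(\zeta_n\vee\widehat s)\ge\{v_n-O_p(1)\}s$, which is positive with probability tending to one.

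In case (i), the event in \eqref{eq:C} implies $V_n(g)-\tau_n^g\ge-B$. Outside an event of vanishing probability, it therefore implies $V_n(g)-\tau_n^g\ge v_n$ for some nonrandom $v_n\to\infty$. The preceding argument gives \eqref{eq:C}.

In case (ii), $V_n(g)$ is either zero or at least of order $\sqrt n$, so case (i) applies.

In case (iii), pairs that violate \eqref{eq:restr} are dropped with probability tending to one. Let $g$ satisfy \eqref{eq:restr}. Suppose first that the inequality is strict on every interval of positive $m$-probability, bounded or not. By continuity and compactness of the set of endpoints in $[-\infty,\infty]^2$, $\phi$ is bounded above by a negative constant on intervals whose probability is bounded away from zero. Thus $V_n^\eps(g)\overset{p}\to-\infty$, and \eqref{eq:C} holds.

Otherwise, equality holds on an interval of positive probability, and hence on all its subintervals. Split it into $N\ge2$ pieces of equal probability. Since $\xi_n\to0$, the statistics of these pieces converge jointly to standard normal variables with negative correlations. Slepian's inequality gives $\limsup_n\PP(S_n(g)\le B)\le\Phi(B)^N$, where $\Phi$ is the standard normal distribution function. As $N$ is arbitrary, $S_n(g)\overset{p}\to\infty$. Because $V_n^\eps(g)\le0$, the event in \eqref{eq:C} implies $S_n(g)\le B$, and the claim follows.
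\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
The thresholds $Ut_n^g$ satisfy Assumption \ref{ass:tuning}. Since $U$ is independent of $V_n(g)$,
\[
\PP(|V_n(g)-Ut_n^g|\le B)\le\sup_x\PP(|U-x|\le B/t_n^g)\to0 .
\]
Proposition \ref{prop:primitive}(i) gives the result for these thresholds. Replacing $t_n^g$ by $\widehat t_n^{\,g}$ changes the decision on $g$ only if $\log U$ is within $|\log(\widehat t_n^{\,g}/t_n^g)|$ of $\log(S_n(g)/t_n^g)$. This has probability tending to zero, because $\log U$ is continuously distributed and independent of the data.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fail}]
Let $\delta=\delta_n\to0$, and let $h$ be minus the indicator of $(D,Y)=(1,1)$. Then $\phi(h,g)=2\delta$ and $W_n=\sqrt n(\widehat\phi-\phi)(h,g)\overset{d}\to N(0,3/4)$. On the support of the data, every other nonzero element of $\mathcal H$ has $\phi\to-1/2$. Moreover, $\widetilde\beta_g=-\widehat\phi(h,g)/\widehat\Delta_g$, where the sample first stage $\widehat\Delta_g$ tends to $1/2$. Hence $\sqrt n(\widetilde\beta_g-\beta_g)=-2W_n+o_p(1)$.

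Put $\omega_n(\delta)=(2\xi_n)\vee\sqrt{3/4-4\delta^2}$. Then $\sqrt n(\zeta_n\vee\widehat s)=\omega_n(\delta)+O_p(n^{-1/2})$. With probability tending to one, $g$ is therefore kept if and only if
\[
W_n\le\tau_n^g\omega_n(\delta)-2\sqrt n\,\delta+o_p(1).
\]
For (i), the intermediate value theorem gives $\delta_n\to0$ with $2\sqrt n\,\delta_n=\tau_n^g\omega_n(\delta_n)$. For (ii), take $\delta=0$.

For (iii), a Taylor expansion shows that the likelihood ratio of the sample under $P^{t/\sqrt n}$ to that under $P^0$ is
\[
\mathsf L_n=\exp\{\tfrac83tW_n-\tfrac83t^2+o_p(1)\}.
\]
Its second moment under $P^0$ is $\{1+16t^2/(3n)\}^n$, which is bounded. Let $I_n$ indicate that $g$ is kept. Asymptotic independence of $I_n$ and $W_n$, together with uniform integrability, gives $E[I_n\mathsf L_n]-E[I_n]\to0$ under $P^0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:threshold}}

Fix $d$, and write $w=w_d$ and $\theta=\theta_d$. Sort the observations with $D=d$ and $Z\in\{z_i,z_j\}$ by outcome. Call an observation \emph{marked} if $Z=z_i$. Given the sorted outcomes, the marks are independent, with probabilities
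\[
\theta(y)=w\rho_d(y)/\{w\rho_d(y)+1-w\}\le\theta .
\]
If $\theta=0$, there are no marks, and this value of $d$ contributes zero to $S_n(g)$. So assume $\theta>0$.

An interval corresponds to a \emph{window} of $\ell$ consecutive observations. Suppose that $a$ of them are marked, and put $\widehat w=n_i/(n_i+n_j)$. Omitting the factors $1-\widehat p_i$ and $1-\widehat p_j$ from $\widehat s^2$ turns the statistic of the window into
\begin{equation}\label{eq:window}
\frac{a/n_i-(\ell-a)/n_j}{\sqrt{a/n_i^2+(\ell-a)/n_j^2}}=\sqrt\ell\,\chi_{\widehat w}(a/\ell)=\sqrt\ell\,\chi_w(a/\ell)+O_p(1).
\end{equation}
The remainder is uniform over windows, since $\widehat w-w=O_p(n^{-1/2})$ and $\ell\le n$.

\smallskip\noindent\textbf{Upper bound in (i).} Fix a small $\eps>0$. Every interval $A\subseteq\{d\}\times\R$ has $m(A)\le1-|\Delta_g|/2$. If $\widehat\phi>0$, then \eqref{eq:restr} implies that $\phi$ and $\widehat\phi$ are uniformly $O_p(n^{-1/2})$. By \eqref{eq:var} and \eqref{eq:shat}, the intervals with $m(A)\ge\eps$ therefore contribute $O_p(1)$ to $S_n(g)$.

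With probability tending to one, all remaining intervals have $\widehat p_i,\widehat p_j\le3\eps$. By \eqref{eq:window} and \eqref{eq:kappa}, their statistics are at most
\begin{equation}\label{eq:upper}
(1-3\eps)^{-1/2}\kappa\sqrt{\ell\,\KL(a/\ell,\theta)}\;1\{a/\ell>\theta\}+O_p(1).
\end{equation}
We bound this by a peeling argument, as in \citet{garivier2011}. Fix the starting point of the window and a range $\ell_0/(1+\eps)<\ell\le\ell_0$. Suppose that $a/\ell>\theta$ and $\ell\,\KL(a/\ell,\theta)\ge v$. Then $a/\ell\ge x_0$, where $x_0\in(\theta,1]$ solves $\KL(x_0,\theta)=v/\ell_0$. It follows that
\[
(x_0/\theta)^a\{(1-x_0)/(1-\theta)\}^{\ell-a}\ge e^{\ell\,\KL(x_0,\theta)}\ge e^{v/(1+\eps)}.
\]
The left side is a nonnegative supermartingale in $\ell$ that starts at one. So the event has probability at most $e^{-v/(1+\eps)}$. There are at most $n$ starting points and $O(\log n)$ ranges. Taking $v=(1+\eps)^2\log n$ makes the union bound vanish. Letting $\eps\to0$ in \eqref{eq:upper} gives $S_n(g)\le\{\kappa+o_p(1)\}\sqrt{\log n}$.

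\smallskip\noindent\textbf{Lower bound in (i).} Fix $\theta'\in(0,\theta)$, $x\in(w,1)$, and $\eps>0$ with $(1-\eps)x>w$. The set $\mathcal Y=\{y:\theta(y)>\theta'\}$ has positive probability under the pooled law of the sorted outcomes. By outer regularity, there is an interval of positive probability in which the conditional probability of $\mathcal Y^c$ is at most $\eps/8$. Divide the observations in this interval into disjoint windows of length
\[
\ell=\lfloor(1-\eps)\log n/\KL(x,\theta')\rfloor .
\]
With probability tending to one, at least a constant times $n/\log n$ of these windows contain $\ell'=\lceil(1-\eps)\ell\rceil$ or more outcomes in $\mathcal Y$.

Given the outcomes, each such window has at least $x\ell'$ marks with probability at least $\exp[-\ell'\{\KL(x,\theta')+o(1)\}]$, by Cram\'er's theorem for binomial variables. For large $n$, this exceeds $n^{-1+\eps/2}$. The windows are conditionally independent, so one of them has that many marks with probability tending to one. The function $\chi_w$ is increasing, and restoring the omitted factors only increases a positive statistic. Hence
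\[
S_n(g)/\sqrt{\log n}\ge\chi_w((1-\eps)x)\sqrt{(1-\eps)/\KL(x,\theta')}-o_p(1).
\]
Let $\eps\to0$ and $\theta'\uparrow\theta$, and then maximize over $x$ and $d$. This proves (i).

\smallskip\noindent\textbf{Proof of (ii).} Let $\underline\rho>0$ be a lower bound for $\rho_0$ and $\rho_1$. Then $\kappa>0$. Let $\tau$ be a median of $S_n(g)$ given the group sizes. By (i), $\tau/\sqrt{\log n}\overset{p}\to\kappa$. Conditionally, the events $S_n(g)\le\tau$ and $S_n(g)\ge\tau$ both have probability at least $1/2$. It remains to bound $\PP(S_n(g)>\tau\mid\F)$ from below.

For a small constant $c_1>0$, let $\mathcal E_n$ be the event that some maximizing window excludes the largest outcome of its treatment group and excludes at least $c_1n$ marked observations of that group. We claim that $\PP(\mathcal E_n)\to1$. Intervals with $m(A)\ge\eps$ contribute only $O_p(1)$, so maximizing windows contain $o_p(n)$ observations. Windows that contain the largest outcome share one endpoint. For them, the peeling bound with $v=\eps\log n$ gives a contribution of $o_p(\sqrt{\log n})$. The claim follows from (i).

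Now condition on the group sizes and on the pooled values of $(D,Y)$ in the pair. Only the assignment of instrument values remains random. Take an assignment in $\mathcal E_n$ with $S_n(g)=\tau\in(0,\infty)$, and choose a maximizing window as in $\mathcal E_n$. A positive finite statistic increases strictly when a marked observation is added. So the next observation to the right of the window is unmarked. Mark it, and remove the mark of any one of the at least $c_1n$ marked observations outside the window.

This operation preserves the group sizes and yields $S_n(g)>\tau$. It multiplies the probability of the assignment by a ratio of two values of $\rho_d$, which is at least $\underline\rho$. By monotonicity of $\mathcal R_{ij}$, every window whose statistic now exceeds $\tau$ contains the newly marked observation, and one such window ends there. That observation can therefore be recovered from the new assignment, as the leftmost right endpoint of these windows. Hence each new assignment arises in at most $n$ ways, and
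\[
\PP(S_n(g)>\tau\mid\F)\ge c_1\underline\rho\;\PP(S_n(g)=\tau,\ \mathcal E_n\mid\F).
\]
Together with $\PP(S_n(g)\ge\tau\mid\F)\ge1/2$, this gives
\[
\PP(S_n(g)>\tau\mid\F)\ge\frac{c_1\underline\rho}{2(1+c_1\underline\rho)}-o_p(1),
\]
which proves (ii). \qed

\begin{thebibliography}{99}
\bibitem[Anderson and Rubin(1949)]{anderson1949} Anderson, T.~W. and Rubin, H. (1949). Estimation of the parameters of a single equation in a complete system of stochastic equations. \emph{Annals of Mathematical Statistics}, 20, 46--63.
\bibitem[Armstrong and Chan(2016)]{armstrong2016} Armstrong, T.~B. and Chan, H.~P. (2016). Multiscale adaptive inference on conditional moment inequalities. \emph{Journal of Econometrics}, 194, 24--43.
\bibitem[Balke and Pearl(1997)]{balke1997} Balke, A. and Pearl, J. (1997). Bounds on treatment effects from studies with imperfect compliance. \emph{Journal of the American Statistical Association}, 92, 1171--1176.
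\bibitem[Benjamini et~al.(1999)]{bks1999} Benjamini, I., Kalai, G., and Schramm, O. (1999). Noise sensitivity of Boolean functions and applications to percolation. \emph{Publications Math\'ematiques de l'IH\'ES}, 90, 5--43.
\bibitem[Cavaliere et~al.(2025)]{cavaliere2025} Cavaliere, G., Fanelli, L., and Georgiev, I. (2025). Bootstrap diagnostic tests. arXiv:2509.01351.
\bibitem[de~Chaisemartin and D'Haultf{\oe}uille(2024)]{dcdh} de~Chaisemartin, C. and D'Haultf{\oe}uille, X. (2024). Is inference conditional on not rejecting a pre-test less reliable than unconditional inference? arXiv:2407.03725.
\bibitem[Erd\H{o}s and R\'enyi(1970)]{erdos1970} Erd\H{o}s, P. and R\'enyi, A. (1970). On a new law of large numbers. \emph{Journal d'Analyse Math\'ematique}, 23, 103--111.
\bibitem[Garivier and Capp\'e(2011)]{garivier2011} Garivier, A. and Capp\'e, O. (2011). The KL-UCB algorithm for bounded stochastic bandits and beyond. \emph{Proceedings of the 24th Conference on Learning Theory}, 359--376.
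\bibitem[Guo(2023)]{guo2023} Guo, Z. (2023). Causal inference with invalid instruments: Post-selection problems and a solution using searching and sampling. \emph{Journal of the Royal Statistical Society B}, 85, 959--985.
\bibitem[Hsing(1995)]{hsing1995} Hsing, T. (1995). A note on the asymptotic independence of the sum and maximum of strongly mixing stationary random variables. \emph{Annals of Probability}, 23, 938--947.
\bibitem[Imbens and Angrist(1994)]{imbens1994} Imbens, G.~W. and Angrist, J.~D. (1994). Identification and estimation of local average treatment effects. \emph{Econometrica}, 62, 467--475.
\bibitem[Kitagawa(2015)]{kitagawa2015} Kitagawa, T. (2015). A test for instrument validity. \emph{Econometrica}, 83, 2043--2063.
\bibitem[Lee et~al.(2016)]{lee2016} Lee, J.~D., Sun, D.~L., Sun, Y., and Taylor, J.~E. (2016). Exact post-selection inference, with application to the lasso. \emph{Annals of Statistics}, 44, 907--927.
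\bibitem[Leeb and P\"otscher(2005)]{leeb2005} Leeb, H. and P\"otscher, B.~M. (2005). Model selection and inference: Facts and fiction. \emph{Econometric Theory}, 21, 21--59.
\bibitem[Mourifi\'e and Wan(2017)]{mourifie2017} Mourifi\'e, I. and Wan, Y. (2017). Testing local average treatment effect assumptions. \emph{Review of Economics and Statistics}, 99, 305--313.
\bibitem[Sarfati and Vilfort(2026)]{sarfati2026} Sarfati, R. and Vilfort, V. (2026). Integrating diagnostic checks into estimation. arXiv:2604.16690.
\bibitem[Shao(1995)]{shao1995} Shao, Q.-M. (1995). On a conjecture of R\'ev\'esz. \emph{Proceedings of the American Mathematical Society}, 123, 575--582.
\bibitem[Sun(2023)]{sun2023} Sun, Z. (2023). Instrument validity for heterogeneous causal effects. \emph{Journal of Econometrics}, 237, 105523.
\bibitem[Sun and W\"uthrich(2022)]{sw} Sun, Z. and W\"uthrich, K. (2022). Pairwise valid instruments. arXiv:2203.08050. Numbering refers to the revised version.
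\bibitem[Tian and Taylor(2018)]{tian2018} Tian, X. and Taylor, J. (2018). Selective inference with a randomized response. \emph{Annals of Statistics}, 46, 679--710.
\end{thebibliography}

\end{document}
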